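# A short proof of the Deza–Pournin bound on the diameter of lattice polytopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deza and Pournin proved that, for $k\ge 3$, a polytope with vertices in $\{0,\dots,k\}^d$ has diameter at most $kd-\lceil 2d/3\rceil$. We give a short, self-contained proof of this theorem and of its refinements. In a separate section, we use the same basic lemma to prove the new bound $(k-1)d$ for $k\ge4$.

## 1. Introduction

A *lattice $(d,k)$-polytope* is the convex hull of a nonempty subset of $\{0,\dots,k\}^d$. Let $\delta(d,k)$ be the largest diameter of the graph of such a polytope.

Naddef [9] proved that $\delta(d,1)=d$, and Kleinschmidt and Onn [8] that $\delta(d,k)\le kd$. Del Pia and Michini [3] obtained $\delta(d,k)\le kd-\lceil d/2\rceil$ for $k\ge2$, with equality for $k=2$. Deza and Pournin then proved the following.

**Theorem 1** (Deza–Pournin [6]). *If $k\ge3$, then $\delta(d,k)\le kd-\lceil 2d/3\rceil$.*

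They also refined the additive constant; see Corollary 5 below. To my knowledge, these are still the best general upper bounds (see the recent account in [1]), and theirs is the only proof in the literature. Deza, Manoussakis and Onn [5] proved the lower bound $\lfloor (k+1)d/2\rfloor$ for $k\le 2d-1$. Some small values have been determined by computer [2, 4].

**What is new.** The proof in [6] uses six lemmas and a case analysis with more than a dozen branches. The proof in Section 2 uses one lemma and one construction, with a single two-way alternative. There are two simplifications.

1. The basic distance estimate, Lemma 3, is proved by a direct induction that deletes one coordinate at a time. It needs no auxiliary diameter bounds, and it holds for any set of coordinates. In [6] it is proved for at most three coordinates, and this restriction is listed as a limitation of the method.
2. We apply this estimate to an arbitrary pair of paths, which gives one inequality, (2) below. This inequality replaces the case analysis. In particular, opposite corners of the cube no longer need a lemma of their own.

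Several ideas come from the earlier papers. Descending to a common face is from [8]. The reduction to $u_i+v_i=k$ and the use of an edge that changes two coordinates are from [3]. The recurrence in Proposition 4, and the idea of exploiting the convexity of a planar path, are from [6]. No result of these papers is assumed.

Because Lemma 3 holds for any set of coordinates, it also leads to a better coefficient of $d$.

**Theorem 2** (new). *If $k\ge4$, then $\delta(d,k)\le (k-1)d$.*

This is strictly better than the refined bound of [6] whenever $d\ge 3(k-1)$. It is proved in Section 4 and is not needed for Theorem 1.

**Conventions.** Fix $k$ and write $\delta_d=\delta(d,k)$, so that $\delta_0=0$ and $\delta_1=1$. Graph distance is denoted by $\operatorname{dist}$, and the unit vectors by $e_i$. For $I\subseteq\{1,\dots,d\}$, put $x(I)=\sum_{i\in I}x_i$.

When a path traverses an edge from $x$ to $y$, we call $x-y$ a *step* of the path. Thus a step records how much each coordinate decreases. A *descent* for a linear function is a path along which the function strictly decreases.

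We use the standard fact behind the simplex method: a vertex that does not minimize a linear function has a neighbor where the function is smaller. Hence every descent can be extended until it reaches a minimizer.

Permutations of the coordinates and *reflections* $x_i\mapsto k-x_i$ preserve lattice $(d,k)$-polytopes and their graphs.

## 2. Proof of Theorem 1

**Lemma 3.** *Let $a,b$ be vertices of a lattice $(d,k)$-polytope $P$, and let $I\subseteq\{1,\dots,d\}$. Then*
$$\operatorname{dist}(a,b)\le \delta_{d-|I|}+a(I)+b(I).$$
*If equality holds, then $P$ contains a point with $x(I)=0$.*

*Proof.* We use induction on $|I|$, the case $I=\emptyset$ being trivial. Let $F$ be the face of $P$ on which $x(I)$ takes its minimum $\gamma$. By integrality, descents lead from $a$ and $b$ to vertices $a'$ and $b'$ of $F$ using at most $a(I)+b(I)-2\gamma$ edges in total.

Choose $j\in I$ with $a'_j$ largest. On $F$, the coordinate $x_j$ is determined by the others, so deleting it maps $F$ affinely and bijectively onto a lattice $(d-1,k)$-polytope. The induction hypothesis for $I\setminus\{j\}$ gives
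$$\operatorname{dist}(a',b')\le\delta_{d-|I|}+(\gamma-a'_j)+(\gamma-b'_j).$$
Hence $\operatorname{dist}(a,b)\le\delta_{d-|I|}+a(I)+b(I)-a'_j$. Finally, $a'_j>0$ unless $\gamma=0$. ∎

**Proposition 4.** *For $k\ge3$ and $d\ge1$,*
$$\delta_d\le\max\{\delta_{d-1}+k-1,\ \ \delta_{d-2}+2k-2,\ \ \delta_{d-3}+3k-2\},$$
*where terms with a negative index are omitted.*

*Proof.* Suppose that $u,v$ are vertices of a lattice $(d,k)$-polytope $P$ whose distance exceeds this maximum. Lemma 3 with $I=\{i\}$ gives $u_i+v_i\ge k$, and reflecting $x_i$ gives the reverse inequality. So
$$u_i+v_i=k\quad\text{for all } i. \tag{1}$$
Both applications of the lemma are then equalities, so each $x_i$ takes the values $0$ and $k$ on $P$.

Consider any path from $u$ to a vertex $a$ and any path from $v$ to a vertex $b$; either may have no edges. Let $t$ be their total number of edges, and let $z=(u-a)+(v-b)$ be the sum of their steps. By (1), $a_i+b_i=k-z_i$. Applying Lemma 3 to $a,b$, after reflecting the coordinates with $z_i<0$, gives
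$$\operatorname{dist}(u,v)\le t+\delta_{d-|I|}+k|I|-\sum_{i\in I}|z_i| . \tag{2}$$
By the assumption on $\operatorname{dist}(u,v)$, every such pair of paths therefore satisfies
$$|z_i|\le t\ \text{ for all } i,\qquad\qquad \sum_{i\in I}|z_i|\le t+1\ \text{ whenever } |I|\le3 . \tag{3}$$
Moreover, if $z_1+z_2=t+1$, then Lemma 3 must hold with equality for $a$, $b$ and $I=\{1,2\}$. In that event $P$ contains a point with $x_1=x_2=0$.

**A diagonal step.** Descents from $u$ for $x_1$ and for $-x_1$ join to form a path through $u$ from $x_1=k$ to $x_1=0$. By the first inequality in (3), each of its edges changes $x_1$ by exactly $1$. No two consecutive edges are both parallel to $e_1$, since no three vertices of a polytope are collinear. So, after reflecting $x_1$ if necessary, a descent for $x_1$ from $u$ begins in one of two ways:

* **(A)** its first step is not parallel to $e_1$; or
* **(B)** $u_1=k$, its first step is $e_1$, and its second step is not parallel to $e_1$.

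Stop after this non-parallel step, and take $b=v$. Then $z_1=t$, and some other coordinate of $z$ is nonzero. By (3), there is only one such coordinate, and it equals $\pm1$. After permuting and reflecting the coordinates other than $x_1$, the last step is $e_1+e_2$. Thus $z_1+z_2=t+1$, and $P$ contains a point with $x_1=x_2=0$.

**Two planar paths.** Extend this path to a descent $U$ for $x_1+x_2$ that ends with $x_1=x_2=0$. Build such a descent $V$ from $v$ as well. Each added edge increases $t$ by $1$ and $z_1+z_2$ by at least $1$. So (3) forces $z_1+z_2=t+1$ and $z_3=\dots=z_d=0$ at every stage. Hence every added step $g$ satisfies
$$g_1+g_2=1,\qquad g_3=\dots=g_d=0. \tag{4}$$

Let $W$ be $U$ or $V$. Then $W$ lies in a plane, and its edges are edges of the intersection of $P$ with that plane. By convexity, the directions of its steps rotate strictly in one sense, within the half-plane $g_1+g_2>0$. Its last step is a nonnegative vector, because $W$ ends with $x_1=x_2=0$. If its first step is also nonnegative, then so are all the steps in between. We conclude:

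> If the first step of $W$ is nonnegative, then its steps form a subsequence of $(e_1,\ e_1+e_2,\ e_2)$ or of the reverse sequence.

**Counting.** This applies to $U$, whose steps sum to $u_1e_1+u_2e_2$. So $u_1\le2<k$, which rules out (B). Thus $U$ starts with $e_1+e_2$ and has at most one more step, whence $u_1+u_2\le3$.

By (1), $v_1+v_2>0$, so $V$ has a first step $g$. Apply (3) to the first edge of $U$ and the first edge of $V$, for which $t=2$. This gives $g_1,g_2\le1$, so $g$ is nonnegative by (4). The steps of $V$ are therefore distinct elements of $\{e_1,e_2\}$, whence $v_1+v_2\le2$.

Now (1) gives $2k=(u_1+u_2)+(v_1+v_2)\le5$, contradicting $k\ge3$. ∎

*Proof of Theorem 1.* For $m=1,2,3$, the $m$-th term of the maximum in Proposition 4 is at most $\delta_{d-m}+(k-\frac23)m$. Induction from $\delta_0=0$ gives $\delta_d\le(k-\frac23)d$. Since $\delta_d$ is an integer, the theorem follows. ∎

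## 3. The refinements

The remaining results of [6] follow, as they do there, by starting the induction from better initial values. We prove these values too.

**Corollary 5** (Deza–Pournin [6]). *Let $d\ge1$.*

1. *If $k\ge4$, then $\delta(d,k)\le kd-\lceil2d/3\rceil-(k-2)$.*
2. *We have $\delta(d,3)\le\lfloor7d/3\rfloor-1$ if $d\not\equiv2\pmod 3$, and $\delta(d,3)\le\lfloor7d/3\rfloor$ otherwise.*
3. *We have $\delta(4,3)=8$.*

*In particular, $\delta(d,k)\le kd-\lceil 2d/3\rceil-(k-3)$ for all $k\ge3$.*

*Proof.* **Part 1.** A lattice polygon of diameter greater than $k$ has at least $2k+2$ edges. Oriented counterclockwise, they have distinct directions. At most four of them have $\ell_1$-length $1$, and at most eight have $\ell_1$-length at most $2$. So the $\ell_1$-perimeter is at least
$$4+8+3(2k-6)=6k-6>4k,$$
which is impossible for a convex polygon in $[0,k]^2$. Hence $\delta_2\le k$.

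Lemma 3 with $|I|=1$, after a reflection if necessary, gives $\delta_3\le\delta_2+k\le2k$. Thus $\delta_d\le(k-\frac23)d-(k-2)$ for $d=1,2,3$. Proposition 4 extends this to all $d\ge1$, and we round down.

**Part 2.** Let $k=3$. Proposition 4 gives $\delta_2\le4$. We claim that $\delta_3\le6$.

Suppose that $\operatorname{dist}(u,v)\ge7$ in a lattice $(3,3)$-polytope. Then $\operatorname{dist}(u,v)>\delta_2+k-1$. In the proof of Proposition 4, this is the only assumption used to obtain (1), (2), the first inequality in (3), and the path in (A) or (B). That path has $|z_1|+|z_j|\ge t+1$ for some $j\neq1$. So (2) gives $\operatorname{dist}(u,v)\le\delta_1+2k-1=6$, a contradiction.

The asserted bound $f(d)$ takes the values $1,4,6,8,\dots$ and satisfies $f(d+3)=f(d)+7$. In particular, $f(d+1)\ge f(d)+2$. We have shown that $\delta_d\le f(d)$ for $d=1,2,3$, and Proposition 4 extends this to all $d\ge1$.

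**Part 3.** Part 2 gives $\delta(4,3)\le8$. The convex hull of $\{0,1,2,3\}^2\setminus\{0,3\}^2$ is an octagon. Its product with itself has diameter $4+4=8$. ∎

## 4. Proof of Theorem 2

In Section 2 we followed two coordinates. We now follow as many as possible, and the next lemma takes the place of planar convexity.

Fix $I$ and put $h(x)=x(I)$. Call a vertex $a$ *slow* if every step $g$ of every descent for $h$ from $a$ satisfies $g(I)=1$ and $g_j=0$ for all $j\notin I$.

**Lemma 6.** *Let $P$ be a lattice $(d,k)$-polytope that contains a point with $h=0$. Then every slow vertex $a$ of $P$ has $a_i\le1$ for all $i\in I$.*

*Proof.* Let $S(a)=\{i\in I: a_i>0\}$. Let $F(a)$ be the face of $P$ on which $x_i=0$ for all $i\in I\setminus S(a)$. By induction on $h(a)$, we prove the lemma together with the following statement about slow vertices:

> $(*)$ If $a$ maximizes $c\cdot x$ over $F(a)$, then $c_i\ge0$ for all $i\in S(a)$.

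Both are trivial if $h(a)=0$, so let $h(a)>0$. Since $F(a)$ contains a point with $h=0$, the vertex $a$ has a neighbor $b$ in $F(a)$ with $h(b)<h(a)$. Call any such $b$ a *lower neighbor*.

A lower neighbor $b$ is slow and has $S(b)\subseteq S(a)$, so $F(b)\subseteq F(a)$. By induction, $b_i\le1$ for $i\in I$, and hence $b_i\le a_i$ for $i\in I$. Since $a$ is slow, it follows that $b=a-e_j$ for some $j\in S(a)$.

Fix such a $b$, and take a vector $w$ for which $b$ is the unique maximizer of $w\cdot x$ over $P$. Then $w_j=w\cdot(a-b)<0$, so $(*)$ for $b$ shows that $b_j=0$. Hence $a_j=1$, and $a_i=b_i\le1$ for the other $i\in I$.

It remains to prove $(*)$ for $a$. We use one pivot of the parametric simplex method of Gass and Saaty [7]. Let $a$ maximize $c\cdot x$ over $F(a)$, and choose a lower neighbor $b=a-e_j$ with $c_j$ smallest. Then $c_j\ge0$. Put
$$\varphi(x)=c\cdot x-c_j\,h(x).$$
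From $a$ to a lower neighbor $a-e_l$, the function $\varphi$ changes by $c_j-c_l\le0$. From $a$ to any other neighbor in $F(a)$, the function $c\cdot x$ does not increase and $h$ does not decrease. Therefore $a$ maximizes $\varphi$ over $F(a)$.

Since $\varphi(b)=\varphi(a)$, the vertex $b$ maximizes $\varphi$ over $F(b)$. By $(*)$ for $b$, we get $c_i\ge c_j\ge0$ for all $i\in S(b)$. As $S(a)=S(b)\cup\{j\}$, this proves $(*)$ for $a$. ∎

*Proof of Theorem 2.* Take a counterexample $P$ with $d$ smallest, and vertices $u,v$ with $\operatorname{dist}(u,v)>(k-1)d$. For vertices $a,b$ and a nonempty set $I$ of coordinates, put
$$\rho(a,b,I)=\operatorname{dist}(u,a)+\operatorname{dist}(v,b)+\sum_{i\in I}\bigl(a_i+b_i-(k-1)\bigr).$$
Lemma 3 and the minimality of $d$ give $\operatorname{dist}(u,v)\le(k-1)d+\rho(a,b,I)$. Hence
$$\rho(a,b,I)\ge1, \tag{5}$$
and equality implies that $P$ contains a point with $x(I)=0$. The same holds in every reflected copy of $(P,u,v)$.

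Call $(a,b,I)$ *tight* if $\rho(a,b,I)=1$ and $a_i+b_i\ge k-1$ for some $i\in I$. Tight triples exist: reflect so that $u_1+v_1\le k$; then (5) forces $u_1+v_1=k$, and $(u,v,\{1\})$ is tight. Among all reflected copies, choose a tight triple $(a,b,I)$ with $|I|$ largest.

Move $a$ and $b$ along arbitrary descents for $x(I)$, one edge at a time. Each move increases the distance terms of $\rho$ by at most $1$ and decreases the sum over $I$ by at least $1$. By (5), $\rho$ remains equal to $1$, and every step $g$ has $g(I)=1$.

Every pair $(a',b')$ met in this way, including $(a,b)$, has $a'_j+b'_j=k$ for all $j\notin I$. Otherwise, after reflecting $x_j$ if necessary, we would have $a'_j+b'_j\le k-1$. Then (5) for $I\cup\{j\}$ would force $a'_j+b'_j=k-1$, so $(a',b',I\cup\{j\})$ would be tight. This contradicts the maximality of $|I|$.

So no step changes a coordinate outside $I$, and both $a$ and $b$ are slow. Since equality holds in (5), Lemma 6 applies. It gives $a_i+b_i\le2<k-1$ for all $i\in I$, contradicting tightness. ∎

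The last inequality needs $k\ge4$. The argument does not settle the case $k=3$, where $\delta(d,3)=2d$ is conjectured for $d\ge2$ [5, 6].
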